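\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\alg}{\textup{\textsc{Alg}}}
\newcommand{\opt}{\textup{\textsc{Opt}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\cross}{cross}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Proof for Online Min-Cost Matching with General Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online min-cost matching with general arrivals, $n$ requests appear one at a time, and each is either paired immediately with a waiting request or left to wait for a later one. Ascher, Balkanski, Chatzitheodorou, and Gkatzelis proved that a competitive ratio of $O(\log^2 n)$ is achievable on the line when the requests are i.i.d.\ from an unknown distribution. We give a short, self-contained proof of this theorem, using a simpler algorithm and a comparison with the optimum at each point of the line separately. The proof yields the stronger ratio $O(\log n)$, which we show is optimal up to a constant factor.
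\end{abstract}

\section{Introduction}

In metric matching, the task is to pair up points so that the total distance between partners is small. The classic online version fixes one side of a bipartite instance in advance and reveals the other side over time. Applications such as pairing players of similar rating do not fit this description, because nobody is present in advance and any two participants may be paired. \citet{ABCG26} studied this \emph{general arrivals} setting on the line. They showed that no bounded competitive ratio is possible when the requests come in random order. Their main theorem is that an $O(\log^2 n)$ ratio is possible when the requests are i.i.d., even if the distribution is unknown.

Their proof learns buckets of roughly equal probability from a sample and merges them in phases. Tail bounds for hypergeometric and negative hypergeometric variables control the number of arrivals in every bucket during every phase. Two special buckets and a charging scheme then account for the tails of the distribution. Our goal in this paper is to prove the theorem without these steps.

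\subsection{Our Results}

Let $H_n=1+\frac12+\dots+\frac1n$. The following result contains Theorem~1 of \citet{ABCG26} and improves its bound by a logarithmic factor.

\begin{theorem}\label{thm:main}
In the unknown-i.i.d.\ model, non-bipartite online min-cost matching on the line with general arrivals admits an algorithm with competitive ratio at most $180H_n+15=O(\log n)$.
\end{theorem}

We keep the matching rule of \citet{ABCG26}: an arrival is matched within its bucket when possible, the buckets grow over time, and the last arrivals are forced to match so that nobody is left over. Our buckets, however, are just the intervals between the first $k$ requests, where $k$ drops by one every $30$ arrivals. The algorithm remains ordinal, and it uses randomness only to break ties.

The proof has three steps. First, it is enough to show that every fixed point of the line is crossed by $O(\log n)$ matched pairs in expectation. This removes all special treatment of the tails of the distribution. Second, by symmetry, an arrival is matched within its bucket across a fixed point with probability at most $2/(k+1)$, and these terms form a harmonic sum. Third, the expected number of forced matches is at most $5$, by a union bound over binary trees. At no point do we need the buckets to be balanced.

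\paragraph{Lower bound (Section~\ref{sec:lower})}
A separate short argument, which Theorem~\ref{thm:main} does not rely on, shows that the ratio has the right order.

\begin{theorem}\label{thm:lower}
Every algorithm for this problem, randomized or not, has competitive ratio at least $H_n/32$. This holds even if the requests are known to be i.i.d.\ uniform on $[0,1]$.
\end{theorem}

\subsection{Related Work}

\paragraph{Min-cost matching with general arrivals.}
The closest work is that of \citet{ABCG26}, and we know of no other proof of their theorem or improvement of its bound. Besides the matching rule, we take from them the idea of bounding the optimum through the parity of the number of requests to the left of a point. Nested partitions also underlie the Hierarchical Greedy algorithm of \citet{Kanoria25} for dynamic bipartite matching. The nearest-neighbor estimate behind Theorem~\ref{thm:lower} is a standard benchmark in that setting.

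\paragraph{Min-cost matching with one-sided arrivals.}
The model with offline servers goes back to \citet{KP93} and \citet{KMV94}. For known i.i.d.\ requests, \citet{GGPW19} obtained a constant ratio on tree metrics. \citet{Harada26} extended this to unknown distributions, and constant ratios on all metrics have since been obtained \citep{FMV26,FK26}. These results do not give Theorem~\ref{thm:main}. As \citet{ABCG26} observe, treating the first half of the requests as servers already loses a factor of order $\sqrt n$.

\paragraph{Techniques.}
Writing the cost of a matching on the line as an integral of crossing numbers is standard. Our symmetry argument is an instance of backwards analysis \citep{Seidel93}. The bound on forced matches follows the witness tree method from randomized load balancing, surveyed by \citet{MRS01}. It was suggested by an analogy with parking on trees \citep{GP19,ACCH22}, with bucket merges as parking spots and arrivals as cars. We use no theorem from any of these papers.

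\section{Preliminaries}

\paragraph{The problem.}
An even number $n$ is known in advance. Requests $r_1,\dots,r_n$ are drawn independently from an arbitrary unknown distribution $\cD$ on $\R$ and revealed in this order. On arrival, $r_t$ is either matched irrevocably to a request in the waiting \emph{pool}, which then leaves the pool, or it \emph{joins} the pool. The pool must be empty at the end. Matching $r$ with $r'$ costs $|r-r'|$.

\paragraph{The competitive ratio.}
We write $\alg$ for the total cost of the algorithm and $\opt$ for the minimum cost of a perfect matching of the requests. The algorithm is $c$-competitive if $\E[\alg]\le c\cdot\E[\opt]$ for every $\cD$. The expectation is over the requests and any random choices of the algorithm.

\paragraph{Crossings.}
A pair \emph{crosses} $x\in\R$ if exactly one of its members has location at most $x$. Let $\cross_M(x)$ be the number of pairs of a matching $M$ that cross $x$. The cost of $M$ is then $\int_{\R}\cross_M(x)\,dx$.

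\paragraph{Ties.}
Each request receives an independent uniform tag in $(0,1)$, and requests are ordered lexicographically by location and tag. The tagged requests are i.i.d.\ and almost surely distinct, even if $\cD$ has atoms. Comparisons between requests, and all intervals below, refer to this order on $\R\times(0,1)$, which we still call the line.

\section{The Algorithm}

We describe the algorithm in Section~\ref{sec:description}. In Section~\ref{sec:mainlemma}, we reduce its analysis to counting the pairs that cross a single point.

\subsection{Description of the Algorithm}\label{sec:description}

Let $s=\lfloor n/31\rfloor$. For $0\le k\le s$, the requests $r_1,\dots,r_k$ cut the line into $k+1$ intervals, which we call \emph{buckets}. Each cut point belongs to the bucket on its left. We denote this partition by $\cP_k$. For $t>s$, define
\[
k(t)=\left\lfloor\frac{n-t}{30}\right\rfloor,
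\qquad
I_t=\text{the bucket of $\cP_{k(t)}$ that contains $r_t$}.
\]
Since $n\le 31s+30$, we have $n-t\le 30s+29$ and hence $k(t)\le s$. So $I_t$ is known when $r_t$ arrives.

\begin{algorithm}[H]
\caption{\textsc{GrowingBuckets}}\label{alg:main}
\begin{algorithmic}
\State Requests $r_1,\dots,r_s$ join the pool
\For{$t=s+1$ to $n$}
  \If{$n/2$ requests have joined the pool since the start}
    \State Match $r_t$ to any request in the pool \Comment{\emph{forced} match}
  \ElsIf{the pool has a request in $I_t$}
    \State Match $r_t$ to any such request \Comment{\emph{local} match}
  \Else
    \State $r_t$ joins the pool
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The output is a perfect matching. Indeed, suppose that when the $(n/2)$-th request joins the pool, $m$ matches have been made. Then $n/2-m$ requests are waiting and $n/2-m$ are still to come, so the forced matches exactly empty the pool. This moment does occur, because every request that does not join is matched to a distinct request that did.

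\subsection{Main Lemma}\label{sec:mainlemma}

The following lemma holds for any algorithm. It is the only place where distances or the optimum enter the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
Let $K\ge1$. If the perfect matching $M$ returned by an algorithm satisfies $\E[\cross_M(x)]\le K$ for all $x\in\R$, then $\E[\alg]\le 3K\cdot\E[\opt]$.
\end{lemma}

\begin{proof}
Fix $x$. Let $N$ be the number of requests with location at most $x$, so that $N\sim\mathrm{Bin}(n,p)$ for some $p$, and let $q=\min\{p,1-p\}$. Every crossing pair uses a request on each side of $x$, so $\cross_M(x)\le\min\{N,n-N\}$. Therefore
\[
\E[\cross_M(x)]\le\min\{K,nq\}\le K\min\{1,nq\}.
\]
An optimal matching $M^*$ must cross $x$ whenever $N$ is odd. Thus
\[
\E[\cross_{M^*}(x)]\ge\Pr[N\text{ is odd}]=\frac{1-(1-2q)^n}{2}\ge\frac{nq}{1+2nq}\ge\frac{\min\{1,nq\}}{3},
\]
where the equality holds because $\E[(-1)^N]=(1-2p)^n$ and $n$ is even, and the next inequality because $(1-2q)^n\le e^{-2nq}\le 1/(1+2nq)$. Hence $\E[\cross_M(x)]\le 3K\cdot\E[\cross_{M^*}(x)]$, and we integrate over $x$.
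\end{proof}

\section{Analysis of the Algorithm}

We bound the crossings made by local matches in Section~\ref{sec:local}, and the total number of forced matches in Section~\ref{sec:forced}. Section~\ref{sec:together} combines the two bounds.

\subsection{Upper Bound for Local Matches}\label{sec:local}

\begin{lemma}\label{lem:local}
For every $x\in\R$, the expected number of local matches that cross $x$ is at most $60H_{n}$.
\end{lemma}

\begin{proof}
Fix $t>s$ and let $k=k(t)$. Suppose that $r_t$ is matched locally across $x$. None of $r_1,\dots,r_k$ separates $r_t$ from its partner. So among the $k+1$ requests $r_1,\dots,r_k,r_t$, the request $r_t$ is either the rightmost one with location at most $x$ or the leftmost one with location greater than $x$. At most two of these $k+1$ requests fit this description. They are i.i.d., so by symmetry $r_t$ fits it with probability at most $2/(k+1)$. Each $k\in\{0,\dots,s\}$ occurs for at most $30$ values of $t$, and summing gives $60H_{s+1}\le 60H_n$.
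\end{proof}

\subsection{Upper Bound for Forced Matches}\label{sec:forced}

\begin{lemma}\label{lem:forced}
The expected number of forced matches is at most $5$.
\end{lemma}

The buckets of $\cP_0,\dots,\cP_s$ form a binary tree. The root is the whole line. Passing from $\cP_i$ to $\cP_{i+1}$ \emph{splits} the bucket containing $r_{i+1}$ into its two children. The leaves are the buckets of $\cP_s$, and each contains at most one of $r_1,\dots,r_s$. For every $t>s$, we say that $r_t$ \emph{hits} the bucket $I_t$. Since $k(t)$ is non-increasing,
\begin{equation}\label{eq:grow}
s<t\le t' \ \text{ and }\ I_t\cap I_{t'}\neq\emptyset \quad\Longrightarrow\quad I_t\subseteq I_{t'}.
\end{equation}

Informally, merging two buckets creates at most one surplus waiting request, and a hit removes one. So many forced matches can occur only if a large part of the tree is rarely hit.

\begin{definition}[Witness]
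A \emph{witness} is a possibly empty set $S$ of internal nodes of the tree, closed under taking parents, such that at most $|S|+1$ requests are forced on arrival or hit a bucket of $S$.
\end{definition}

We show that a witness always exists, and then that large witnesses are unlikely.

\begin{lemma}\label{lem:exists}
Every run of Algorithm~\ref{alg:main} has a witness.
\end{lemma}

\begin{proof}
\emph{Mark} every leaf, and mark $I_t$ for every $t>s$ at which $r_t$ joins the pool. Let $S$ be the set of buckets that are not contained in any marked bucket. Then $S$ consists of internal nodes and is closed under taking parents. The maximal marked buckets partition the line. They are the leaves of the binary tree whose internal nodes are $S$, so there are $|S|+1$ of them.

For a maximal marked bucket $J$, let $\tau_J$ be the last time $t>s$ at which $r_t$ joins the pool with $I_t=J$. If there is no such time, then $J$ is a leaf and we set $\tau_J=s$. We make two observations.

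\emph{(a) At most one request in $J$ leaves the pool after time $\tau_J$.}
In both cases of the definition, the pool holds at most one request in $J$ at the end of step $\tau_J$. Suppose that some $r_t\in J$ joins at a time $t>\tau_J$. Then $I_t$ is marked, and $I_t\supseteq J$ by \eqref{eq:grow} or because $J$ is a leaf. Maximality gives $I_t=J$, contradicting the choice of $\tau_J$.

\emph{(b) If $r_t$ is forced or hits $S$, then it is matched on arrival, and $t>\tau_J$ for the maximal marked bucket $J$ containing its partner.}
This is clear for a forced request, which arrives after all joins. Otherwise $I_t\in S$ is unmarked, so $r_t$ does not join and is matched locally. Its partner then lies in $I_t\cap J$. If $t\le\tau_J$, then \eqref{eq:grow} gives $I_t\subseteq I_{\tau_J}=J$, contradicting $I_t\in S$.

By (a) and (b), the requests that are forced or hit $S$ have their partners in distinct maximal marked buckets. So there are at most $|S|+1$ of them.
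\end{proof}

\begin{lemma}\label{lem:unlikely}
For every $u\ge0$, the probability that a witness of size $u$ exists is at most $2^{1-u}$.
\end{lemma}

\begin{proof}
The \emph{address} of a bucket is the word in $\{L,R\}^*$ that describes its path from the root. The addresses of a witness form a prefix-closed set. There are at most $4^u$ prefix-closed sets of $u$ words, since such a set is determined by recording, in breadth-first order, which of the two children of each word it contains. Fix one such set $A$. It suffices to show that $A$ is the address set of a witness with probability at most $2\cdot 8^{-u}$.

We reveal the requests in rounds $i=0,\dots,s-1$. Round $i$ reveals $r_{i+1}$ together with the $30$ requests $r_t$ for which $\lfloor(n-t)/30\rfloor=i$. These have $t>n-30s\ge s$, so no request is revealed twice. Let $U_i$ be the union of the buckets of $\cP_i$ whose address is in $A$. Let $X_i$ be the indicator of $r_{i+1}\in U_i$, and let $Y_i$ count how many of the other $30$ requests of the round lie in $U_i$.

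The set $U_i$ depends only on $r_1,\dots,r_i$. Given the earlier rounds, the $31$ requests of round $i$ therefore fall in $U_i$ independently, each with the same probability $q_i$. Hence
\[
\E\left[16^{X_i}\,2^{-Y_i}\;\middle|\;\text{earlier rounds}\right]
=(1+15q_i)\left(1-\frac{q_i}{2}\right)^{30}\le e^{15q_i}\,e^{-15q_i}=1 .
\]
Writing $X=\sum_iX_i$ and $Y=\sum_iY_i$, the tower rule gives $\E[16^X2^{-Y}]\le1$.

Now $X$ is the number of internal nodes with address in $A$, since each internal node is split in exactly one round. Every request counted by $Y$ hits a bucket with address in $A$. So if $A$ is the address set of a witness, then $X=u$ and $Y\le u+1$, and thus $16^X2^{-Y}\ge 8^u/2$. By Markov's inequality, this has probability at most $2\cdot8^{-u}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forced}]
Let $S$ be the witness from Lemma~\ref{lem:exists}. There are at most $|S|+1$ forced matches, and Lemma~\ref{lem:unlikely} gives $\E[|S|]\le\sum_{u\ge1}u\,2^{1-u}=4$.
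\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every match of Algorithm~\ref{alg:main} is local or forced. By Lemmas~\ref{lem:local} and~\ref{lem:forced}, each $x\in\R$ is crossed by at most $60H_n+5$ pairs in expectation. Lemma~\ref{lem:main} then gives $\E[\alg]\le(180H_n+15)\cdot\E[\opt]$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

The pool can never be larger than the number of requests still to come. Late arrivals therefore rarely find a close partner, yet many of them must be matched on arrival.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cD$ be uniform on $[0,1]$. Pairing consecutive requests in sorted order shows that $\opt\le1$. Fix any algorithm and let $w_t=1/(n-t+1)$, so that $\sum_t w_t=H_n$.

Call $t$ \emph{lucky} if $r_t$ arrives within distance $w_t/8$ of a request in the pool. At that moment the pool holds at most $n-t+1$ requests, and $r_t$ is independent of it. So $t$ is lucky with probability at most $(n-t+1)\cdot w_t/4=1/4$.

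Let $T$ be the set of times at which the arriving request is matched. Each pair contributes its later time to $T$, and $w_t$ increases with $t$, so $\sum_{t\in T}w_t\ge H_n/2$. Every $t\in T$ that is not lucky costs at least $w_t/8$. Therefore
\[
\E[\alg]\ge\frac18\,\E\Bigg[\sum_{t\in T}w_t-\sum_{t\text{ lucky}}w_t\Bigg]\ge\frac18\left(\frac{H_n}{2}-\frac{H_n}{4}\right)=\frac{H_n}{32}\ge\frac{H_n}{32}\cdot\E[\opt].\qedhere
\]
\end{proof}

\end{document}
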